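\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mtheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Cogen}{Cogen}
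\newcommand{\Cosilt}{\mathrm{Cosilt}\text{-}}
\newcommand{\cosilt}{\mathrm{cosilt}\text{-}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title{Classification of cosilting modules over tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cosilting modules, or equivalently the torsion pairs of finite-dimensional modules, over an arbitrary tame algebra over an algebraically closed field. Each is given by a unique triple. The first entry is a stability condition, taken up to TF equivalence from an explicit finite union of rational polyhedral cones. The second is a finite-dimensional cosilting module over a finite-dimensional algebra attached to this stability condition. The third is an arbitrary subset of a finite union of one-parameter families of bricks. The proof uses neither a geometric model nor a list of the indecomposable modules.
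\end{abstract}
\subjclass[2020]{16G10, 16G60, 16S90, 18E40}
\keywords{cosilting, torsion pair, tame algebra, stability condition, brick}
\maketitle

Cosilting modules, which go back to Breaz and Pop \cite{BP}, are the possibly infinite-dimensional analogues of the support $\tau^{-1}$-tilting modules of Adachi, Iyama and Reiten \cite{AIR}. Over a finite-dimensional algebra $A$ they account for all torsion pairs in the category $\md A$ of finite-dimensional modules, by the following known result. Our conventions are collected after this introduction.

\begin{theorem*}[{\cite[Cor.~3.9]{AH18}, \cite[Lem.~4.4]{CB94}, \cite[Thm.~2.15]{AIR}}]
Taking $C$ to the torsion-free class $\Cogen C\cap\md A$ identifies the set $\Cosilt A$ of equivalence classes of cosilting modules with the set of torsion pairs in $\md A$. The subset $\cosilt A$ of classes of finite-dimensional cosilting modules corresponds to the functorially finite torsion pairs.
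\end{theorem*}

Functorially finite torsion pairs are the subject of $\tau$-tilting theory, and each of them is determined by a finite list of integer vectors. Arbitrary torsion pairs have been parametrised by sets of indecomposable pure-injective objects (\cite{BL,ALS1,Sch}). Actual classifications have so far depended on detailed knowledge of the module category. See \cite{BK,AK} for cotilting modules over tame hereditary and concealed canonical algebras. Baur and Laking \cite{BL} classified the cosilting modules over cluster-tilted algebras of type $\tilde A$ by asymptotic triangulations of an annulus. Chan and Demonet \cite{CD} classified the torsion classes of gentle algebras by maximal non-crossing sets of strings. For a general tame algebra, the results known to us concern special torsion pairs: the semistable ones (\cite{AI,LZ}) and those related to generic modules (\cite[\S9]{AH26}, \cite{Sch}).

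The answers in \cite{BL,CD} can be pictured as laminations of a surface, with a set of parameters attached to each closed leaf. A geodesic lamination consists of a part that carries a transverse measure and finitely many further leaves. We show that an answer of this shape is a consequence of tameness alone.

\begin{mtheorem*}[Theorem \ref{thm:main}]
Let $A$ be a tame algebra over an algebraically closed field, with $n$ simple modules. There is a bijection
\[
\coprod_{[\theta]\in\cL(A)/\sim}\cosilt\Lambda_\theta\times\cP(\bX(\theta))\;\;\overset{1\text{-}1}{\longleftrightarrow}\;\;\Cosilt A.
\]
The torsion-free class corresponding to $([\theta],C,\bY)$ is the smallest one that contains $\cF_\theta$, $C$ and $\bY$. The term with $\theta=0$ corresponds to $\cosilt A$.
\end{mtheorem*}

\noindent The notation is as follows.
\begin{itemize}
\item $\cL(A)$ is the set of additive functions $\theta\colon K_0(\md A)\to\bR$ such that
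\[
\max_{U\subseteq I_i}\theta(U)=\max_{U\subseteq P_i}\theta(U)-\theta(P_i)\qquad(1\le i\le n),
\]
where $U$ runs through the submodules of the indecomposable injective module $I_i$ and of the indecomposable projective module $P_i$. It is a finite union of rational polyhedral cones. The relation $\sim$ is TF equivalence, and $\cF_\theta$ consists of the modules on whose non-zero submodules $\theta$ is negative.
\item $\bX(\theta)$ is a union of at most $n$ one-parameter families of bricks, containing all but finitely many of the $\theta$-stable modules, and $\cP(\bX(\theta))$ is its power set.
\item $\Lambda_\theta$ is a finite-dimensional tame algebra, with a full exact embedding $\md\Lambda_\theta\to\md A$ that sends the simple modules to the remaining $\theta$-stable modules.
\end{itemize}

Thus a cosilting module over a tame algebra is described by $n$ real numbers, finitely many integer vectors and a subset of finitely many one-parameter families. The classification is given in terms of stability and finite-dimensional $\tau$-tilting theory; we do not enumerate these ingredients for particular algebras. In type $\tilde A$ the disjoint union has two terms, matching the two bijections of \cite{BL}, and it has finitely many terms for every domestic algebra. The theorem also determines the Hasse quiver of the lattice of all torsion pairs and the shape of the maximal rigid sets of \cite{ALS1} (Section \ref{sec:cons}). It fails for the wild Kronecker algebra with three arrows (Remark \ref{rem:wild}).

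The main difficulty is to find $\theta$. We show that every torsion pair which is not functorially finite gives rise to large modules with few endomorphisms. Over a tame algebra such modules behave asymptotically like general modules, and their normalised $g$-vectors accumulate in $\cL(A)$. We then show that, for a maximal choice of $\theta$, what is left of the torsion pair is functorially finite.

The article is arranged as follows. Section \ref{sec:general} treats arbitrary finite-dimensional algebras and constructs the modules just mentioned. Section \ref{sec:tame} is about tame algebras. There we introduce $\cL(A)$ (Section \ref{sec:closed}), prove the estimates that produce its elements (Section \ref{sec:estimates}), define $\bX(\theta)$ and $\Lambda_\theta$ (Section \ref{sec:semistable}), and prove the statement behind the uniqueness of $[\theta]$ (Section \ref{sec:simples}). The classification is in Section \ref{sec:class}. The proof that $\Lambda_\theta$ is finite-dimensional uses complete algebras and is postponed to Appendix \ref{app}.

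\begin{notation*}
We fix an algebraically closed field $k$ and a finite-dimensional $k$-algebra $A$. Modules are left modules, and are finite-dimensional unless they are cosilting modules or we say otherwise. The simple modules are $S_1,\dots,S_n$, with projective covers $P_i$ and injective envelopes $I_i$. We write $D$, $\nu$ and $\tau$ for the $k$-duality, the Nakayama functor and the Auslander--Reiten translation. We put
\[
|M|=\dim_kM,\qquad \|M\|=\sqrt{\dim_k\End_A(M)},
\]
and write $\hom$ and $\ext$ for the dimensions of $\Hom_A$ and $\Ext^1_A$. A \textbf{brick} is a module with endomorphism ring $k$, and a \textbf{semibrick} is a set of pairwise $\Hom$-orthogonal bricks. The extension closure of a class $\mathcal X$ is $\Filt\mathcal X$. ``Almost all'' means all but finitely many, up to isomorphism.

For a possibly infinite-dimensional module $C$, let $\Cogen C$ be the class of submodules of products of copies of $C$. Then $C$ is \textbf{cosilting} if it is the kernel of a map $\sigma$ between injective modules such that $\Cogen C=\{M\mid\Hom_A(M,\sigma)\text{ is surjective}\}$. Two cosilting modules are \textbf{equivalent} if they cogenerate the same class.
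\end{notation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion pairs over finite-dimensional algebras.}\label{sec:general}

In this section $A$ need not be tame. Throughout the article $\ft=(\cT,\cF)$ denotes a torsion pair in $\md A$, and $tM$ is the torsion submodule of $M$.

\subsection{Background on weights and hearts.}

A \textbf{weight} is an element $\theta$ of $K_0(\proj A)\otimes\bR$. It is \textbf{integral} if it lies in $K_0(\proj A)$. We identify weights with linear forms on $K_0(\md A)\otimes\bR$ by setting $[P](M)=\hom(P,M)$. Put
\[
h(\theta,M)=\max\{\theta(U)\mid U\text{ is a submodule of }M\}.
\]
This is Fei's tropical $F$-polynomial \cite{Fei}. As a function of $\theta$ it is the maximum of finitely many integral linear forms. As a function of $M$ it is additive on direct sums.

Let $\cT_\theta$ (respectively $\oT_\theta$) consist of the modules on whose non-zero quotients $\theta$ is positive (respectively non-negative). Let $\cF_\theta$ (respectively $\oF_\theta$) consist of the modules on whose non-zero submodules $\theta$ is negative (respectively non-positive). Then $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs \cite[\S3.1]{BKT}. The category $\cW_\theta=\oT_\theta\cap\oF_\theta$ of \textbf{$\theta$-semistable} modules is wide, that is, closed under kernels, cokernels and extensions. Its simple objects are the \textbf{$\theta$-stable} modules \cite{King}. Following \cite{As21}, we call $\theta$ and $\theta'$ \textbf{TF equivalent}, and write $\theta\sim\theta'$, if $\cT_\theta=\cT_{\theta'}$ and $\cF_\theta=\cF_{\theta'}$.

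\begin{definition}
A weight is \textbf{compatible} with $\ft$ if it is non-negative on $\cT$ and non-positive on $\cF$. The compatible weights form a closed convex cone $\Theta(\ft)$.
\end{definition}

Equivalently, $\theta$ is compatible with $\ft$ if $\cT_\theta\subseteq\cT\subseteq\oT_\theta$. In this case $\theta(U)\le\theta(tU)\le\theta(tM)$ for every submodule $U$ of $M$. Hence
\begin{equation}\label{eq:linear}
h(\theta,M)=\theta(tM)\qquad\text{for all }\theta\in\Theta(\ft).
\end{equation}

\begin{theorem}[{\cite[Thm.~4.2]{AP}}]\label{thm:AP}
The map $\ft\mapsto(\cT\cap\cW_\theta,\cF\cap\cW_\theta)$ is an order isomorphism from the torsion pairs compatible with $\theta$ to the torsion pairs in $\cW_\theta$. The modules in $\cF$ are the extensions of a module in $\cF_\theta$ by a submodule in $\cF\cap\cW_\theta$.
\end{theorem}

The \textbf{heart} of $\ft$ is the abelian category $\cH\subseteq\mathrm D^b(\md A)$ of complexes with $H^{-1}\in\cF$, $H^0\in\cT$ and no other cohomology \cite{HRS}. Its short exact sequences are the triangles with all terms in $\cH$. It has a torsion pair $(\cF[1],\cT)$, so $\cT$ is closed under subobjects in $\cH$. Since $K_0(\cH)=K_0(\md A)$, the cone $\Theta(\ft)$ consists of the additive functions $\cH\to\bR_{\ge0}$.

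\begin{theorem}[{\cite{KY,AIR}; see also \cite{BY}}]\label{thm:KY}
A torsion pair in $\md A$ is functorially finite if and only if every object of its heart has finite length. In this case the heart has $n$ simple objects.
\end{theorem}

Duality replaces $\ft$ by $(D\cF,D\cT)$, the weight $\theta$ by $-\theta\circ D$, and $\cH$ by its opposite category. It exchanges the roles of $\cT$ and $\cF[1]$.

\subsection{Modules with few endomorphisms.}

The failure of functorial finiteness is always witnessed by finite-dimensional modules of the following kind.

\begin{proposition}\label{prop:thin}
Suppose that $\ft$ is not functorially finite. Then there are modules $M_1,M_2,\dots$ with the following properties.
\begin{enumerate}
\item $|M_j|\to\infty$ and $\|M_j\|/|M_j|\to0$.
\item For all $X\in\cT$ and $Y\in\cF$, the sequences $\hom(X,M_j)$ and $\hom(M_j,Y)$ are bounded.
\end{enumerate}
\end{proposition}

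\begin{proof}
We first show that, for each $d$, there is a bound $\ell(d)$ on the length $\ell$ of a chain $U_0\to\dots\to U_\ell$ of proper monomorphisms in $\cH$ between modules in $\cT$ of dimension at most $d$. Take $\ell(0)=0$, and for $d>0$ put $m=\ell(d-1)+1$. Suppose that a composite $U_i\to U_{i+m}$ is not in the radical of $\md A$. Then there is a non-zero module $V$ such that the identity of $V$ factors as $V\to U_i\to U_{i+m}\to V$. For $i\le s\le i+m$ we obtain $U_s=V\oplus\Ker(U_s\to V)$, and the maps of the chain respect these decompositions. The kernels form a chain of $m$ proper monomorphisms between modules of dimension less than $d$, which is impossible. So all these composites are radical. By the Harada--Sai lemma, a composite of $2^d$ radical maps between modules of dimension at most $d$ is zero. Since $U_1\to U_\ell$ is non-zero, we may take $\ell(d)=2^dm$.

By Theorem \ref{thm:KY}, some object $G$ of $\cT$ or of $\cF[1]$ has infinite length in $\cH$. By duality we may assume that $G\in\cT$. The subobjects of $G$ in $\cH$ are modules in $\cT$, and by the first paragraph we can choose subobjects $M_j$ with $|M_j|\to\infty$. We have $\hom(M_j,Y)=0$ for $Y\in\cF$, and $\hom(X,M_j)\le\hom(X,G)$ for $X\in\cT$. Taking $X=M_j$ gives $\|M_j\|^2\le|M_j|\,|G|$.
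\end{proof}

The next lemma says that, up to an error of order $\|M\|$, every module has a submodule with no maps to $M$ whose quotient receives no maps from $M$.

\begin{lemma}\label{lem:trace}
For all modules $M$ and $G$ there is a submodule $U\subseteq G$ such that
\[
\hom(U,M)\le|G|\,\|M\|\qquad\text{and}\qquad\hom(M,G/U)\le2^{|G|+2}|G|\,\|M\|.
\]
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $U=0$ does not work, then $M\ne0$. Choose $V\subseteq G$ that maximises $2^{-|V|}\hom(M,V)$, and put $m=\hom(M,V)$. Then $m>4|G|\,\|M\|$, and $\hom(M,V')\le m/2$ for every proper submodule $V'$ of $V$.

Let $r$ be maximal such that there is a surjection $p\colon M\to V^r$. No map $\varphi\colon M\to V$ sends $\Ker p$ onto $V$. So for each $\varphi$ there is a surjection $\pi\colon V\to S_i$ such that $\pi\varphi$ factors through $p$. For fixed $\pi$, the maps $\varphi$ with this property form a subspace of dimension at most
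\[
\hom(M,\Ker\pi)+\hom(V^r,S_i)\le m/2+r|V|.
\]
Up to scalars, $\pi$ varies in finitely many projective spaces of dimension less than $|V|$. Hence $m\le m/2+(r+1)|V|$, and so $r>2\|M\|-1\ge\|M\|$. Since $\Hom(V^r,M)$ embeds in $\End(M)$, it follows that $\hom(V,M)\le\|M\|$. Now apply the induction hypothesis to $G/V$, and let $U$ be the preimage of the resulting submodule.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosilting modules over tame algebras.}\label{sec:tame}

From now on $A$ is \textbf{tame}: for each $d$ there are finitely many $A$-$k[x]$-bimodules $Q$, free of finite rank over $k[x]$, such that every indecomposable module of dimension $d$ has the form $Q/Q(x-\lambda)$. This includes the representation-finite algebras.

\subsection{Tame algebras and closed weights.}\label{sec:closed}

\begin{theorem}[{\cite[Thm.~D]{CB88}}]\label{thm:CB}
Almost all indecomposable modules $M$ of a given dimension satisfy $\tau M\cong M$.
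\end{theorem}

A \textbf{presentation} of an integral weight $\theta$ is a map $f\colon P^1\to P^0$ between projective modules with $\theta=[P^0]-[P^1]$. The map $\Hom(f,M)$ has kernel $\Hom(\Cok f,M)$ and cokernel $D\Hom(M,\Ker\nu f)$, so
\begin{equation}\label{eq:euler}
\theta(M)=\hom(\Cok f,M)-\hom(M,\Ker\nu f).
\end{equation}
The \textbf{$g$-vector} $g(N)$ of a module $N$ is the weight of its minimal projective presentation $f$; in this case $\Ker\nu f=\tau N$. A \textbf{general} presentation is one in a suitable dense open subset of $\Hom(P^1,P^0)$. The choice of $P^1$ and $P^0$ is immaterial, since their common summands cancel in a general presentation. A non-zero integral weight is \textbf{indecomposable} if its general presentation is indecomposable up to homotopy. Two integral weights are \textbf{orthogonal} if $\Hom(\Cok f,\Ker\nu f')=0=\Hom(\Cok f',\Ker\nu f)$ for some, equivalently for a general, pair $(f,f')$ of presentations.

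The following is due to Derksen and Fei \cite{DF} and to Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLS}. We use the formulation in \cite[Thms.~2.3 and 3.8]{PY}.

\begin{theorem}\label{thm:generic}
Every integral weight is uniquely a sum of pairwise orthogonal indecomposable weights, its \textbf{summands}, and its general presentation is a direct sum of general presentations of these. Every indecomposable weight $\eta$ is orthogonal to itself and is of one of two kinds.
\begin{enumerate}
\item $\eta$ is \textbf{rigid}: the general presentations $f$ are all isomorphic, and $\Hom(\Cok f,\Ker\nu f)=0$.
\item $\eta$ is a \textbf{band weight}: the general presentations are the minimal presentations of a one-parameter family of bricks $N$ with $\tau N\cong N$.
\end{enumerate}
\end{theorem}

By uniqueness, a set of pairwise orthogonal indecomposable weights is linearly independent, so it has at most $n$ elements. Moreover, every integral weight $\theta$ is orthogonal to itself. For such a weight, \cite[Thm.~1.5]{AI} (see also \cite{Fei}) says that, given $X\in\oT_\theta$ and $Y\in\oF_\theta$, a general presentation $f$ satisfies
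\begin{equation}\label{eq:AI}
\Hom(X,\Ker\nu f)=0=\Hom(\Cok f,Y).
\end{equation}
Applying this to the $\cT_\theta$-torsion submodule $X$ of a module $M$ and to $Y=M/X$, we obtain
\begin{equation}\label{eq:generic}
\hom(\Cok f,M)=h(\theta,M)\qquad\text{for general }f.
\end{equation}

For a band weight $\eta$, let the \textbf{family} $\bX_\eta$ be the set of isomorphism classes of bricks $N$ such that $\tau N\cong N$, $g(N)=\eta$, and $N$ has the same dimension vector as the cokernel of a general presentation of $\eta$. For $N\in\bX_\eta$, equation \eqref{eq:euler} reads
\begin{equation}\label{eq:band}
\eta(M)=\hom(N,M)-\hom(M,N).
\end{equation}
Taking for $M$ the submodules of $N$ shows that $N$ is $\eta$-stable.

\begin{definition}
For an arbitrary weight $\theta$, put
\[
d^+(\theta)=\sum_{i=1}^nh(\theta,I_i)[S_i],\qquad d^-(\theta)=\sum_{i=1}^n\bigl(h(\theta,P_i)-\theta(P_i)\bigr)[S_i],\qquad q(\theta)=\theta(d^+(\theta)).
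\]
We call $\theta$ \textbf{closed} if $d^+(\theta)=d^-(\theta)$, and denote the set of closed weights by $\cL(A)$.
\end{definition}

For integral $\theta$, equations \eqref{eq:euler} and \eqref{eq:generic} show that $d^+(\theta)$ and $d^-(\theta)$ are the classes of $\Cok f$ and $\Ker\nu f$ for general $f$. Duality exchanges $d^+$ and $d^-$, so it preserves closed weights. By the next lemma, the closed weights are the limits of weighted ``multicurves''. For special biserial algebras, compare Asai's description of the purely non-rigid region \cite{As22}.

\begin{lemma}\label{lem:closed}
Let $\theta$ be a weight.
\begin{enumerate}
\item We have $q(\theta)\ge0$.
\item If $\theta$ is integral and $q(\theta)=0$, then each summand of $\theta$ is a band weight, or is $-[P_i]$ for an index $i$ with $\theta(S_i)+h(\theta,I_i)<0$.
\item The following are equivalent.
\begin{enumerate}
\item $\theta$ is closed.
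\item $q(\theta)=0$, and $\theta(S_i)+h(\theta,I_i)\ge0$ for all $i$.
\item $\theta$ is a limit of positive multiples of (possibly empty) sums of pairwise orthogonal band weights.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} If $\theta$ is integral and $(f,f')$ is a general pair of presentations of $\theta$, then
\[
q(\theta)=\hom(\Cok f,\Cok f')\ge0,\qquad\theta(d^-(\theta))=-\hom(\Ker\nu f',\Ker\nu f)\le0.
\]
By homogeneity and continuity, $q(\theta)\ge0\ge\theta(d^-(\theta))$ for every weight.

\textbf{(2)} The cokernel of a rigid summand is a direct summand of both $\Cok f$ and $\Cok f'$, so it is zero. Such a summand is therefore $-[P_i]$ for some $i$. Then $I_i$ is a direct summand of $\Ker\nu f$. By orthogonality $h(\theta,I_i)=\hom(\Cok f,I_i)=0$, and \eqref{eq:euler} gives $\theta(S_i)<0$.

\textbf{(3)} If $\theta$ is closed, then $q(\theta)=0$ by the proof of (1), and $h(\theta,I_i)\ge\theta(\rad P_i)-\theta(P_i)=-\theta(S_i)$. So (a) implies (b). Theorem \ref{thm:generic} and continuity show that (c) implies (a).

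Assume (b). Choose a complete rational polyhedral fan such that, on the relative interior of each cone, the functions $h(-,I_i)$ are linear and the functions $\zeta\mapsto\zeta(S_i)+h(\zeta,I_i)$ have constant sign. On the cone containing $\theta$ in its relative interior, $q$ agrees with a rational quadratic form on the span of that cone. By (1) this form has a local minimum at $\theta$. So $\theta$ lies in its radical, which is a rational subspace. Thus $\theta$ is a limit of rational weights satisfying (b), and (2) gives (c).
\end{proof}

\subsection{Towards the classification.}

\subsubsection{Limits of $g$-vectors.}\label{sec:estimates}

We begin by counting parameters, in the manner of de la Pe\~na's bound for module varieties of tame algebras \cite{dlP}.

\begin{lemma}\label{lem:count}
Let $Z$ be a variety parametrising an algebraic family of modules of dimension $d$, in which every isomorphism class has dimension at most $r$. Then $\dim Z\le r+d$. If all the modules are indecomposable, then $\dim Z\le r+1$.
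\end{lemma}

\begin{proof}
Taking direct sums, we find a family containing all modules of dimension $d$ that is parametrised by a finite union $Z'$ of affine spaces of dimension at most $d$. For the indecomposable modules, lines suffice. The pairs of isomorphic modules form a constructible subset of $Z\times Z'$. It maps onto $Z$, and its fibres over $Z'$ have dimension at most $r$.
\end{proof}

\begin{proposition}\label{prop:ext}
For all modules $M$ and $N$ we have
\[
\ext(M,N)\le\hom(N,M)+2\,\|M\|\,\|N\|.
\]
\end{proposition}

\begin{proof}
We may assume that $M,N\ne0$. The middle terms of the extensions of $M$ by $N$ form an algebraic family parametrised by $\Ext^1(M,N)$. Let $E$ be one of them. In an exact sequence $0\to N\to E\to M\to0$, the first map determines the second up to an automorphism of $M$. So these sequences form a variety of dimension at most
\[
\hom(N,E)+\|M\|^2\le\hom(N,M)+\|N\|^2+\|M\|^2.
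\]
The map sending a sequence to its class has constructible graph, so the same bound holds for the set of classes with middle term isomorphic to $E$. Lemma \ref{lem:count} gives
\[
\ext(M,N)\le\hom(N,M)+\|M\|^2+\|N\|^2+|M|+|N|.
\]
Replace $M$ and $N$ by $M^a$ and $N^b$, divide by $ab$, and let $a,b\to\infty$ with $a/b\to\|N\|/\|M\|$.
\end{proof}

Part (1) of the next result is a quantitative form of an argument of Auslander and Smal\o\ \cite{AS}. In view of \eqref{eq:generic}, part (2) says that $M$ is general up to an error of order $\|M\|$.

\begin{proposition}\label{prop:estimate}
For every module $G$ there is a constant $c$, depending only on $|G|$, such that every module $M$ satisfies
\begin{enumerate}
\item $\hom(G,\tau M)\le|G|\hom(G,M)+c\|M\|$;
\item $h(g(M),G)\le\hom(M,G)\le h(g(M),G)+c\|M\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $G,M\neq0$.

\textbf{(1)} By the Auslander--Reiten formula, the maps $G\to\tau M$ that factor through an injective module form a subspace $Z$ of codimension $\ext(M,G)$. As $\tau M$ has no injective direct summand, $Z$ contains no monomorphism. So every element of $Z$ vanishes on a simple submodule of $G$. The simple submodules form finitely many projective spaces of dimension less than $|G|$. Hence $\dim Z\le\hom(G/S,\tau M)+|G|$ for some simple $S\subseteq G$. By Proposition \ref{prop:ext},
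\[
\hom(G,\tau M)\le\hom(G,M)+3|G|\,\|M\|+\hom(G/S,\tau M).
\]
Since $\hom(G/S,M)\le\hom(G,M)$, induction on $|G|$ gives (1) with $c=3|G|^2$.

\textbf{(2)} For every $U\subseteq G$ we have $g(M)(U)\le\hom(M,U)\le\hom(M,G)$, which is the first inequality. By \eqref{eq:euler} we also have
\[
\hom(M,G)\le\hom(M,G/U)+g(M)(U)+\hom(U,\tau M).
\]
Choose $U$ as in Lemma \ref{lem:trace} and apply (1) to the last term.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $M_1,M_2,\dots$ be modules with properties \textup{(1)} and \textup{(2)} of Proposition \ref{prop:thin}. After passing to a subsequence, $g(M_j)/|M_j|$ converges to a closed weight $\theta$ compatible with $\ft$, and
\[
h(\theta,G)=\lim_j\hom(M_j,G)/|M_j|\qquad\text{for every module }G.
\]
\end{corollary}

\begin{proof}
We have $g(M)(S_i)=\hom(M,S_i)-\ext(M,S_i)$ and $\hom(S_i,M)\le\hom(M,I_i)$. So Proposition \ref{prop:ext} gives
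\[
-\hom(M,I_i)-2\|M\|\le g(M)(S_i)\le|M|.
\]
Hence a subsequence converges to some weight $\theta$. The formula for $h(\theta,G)$ follows from Proposition \ref{prop:estimate}(2). It shows that $\theta(S_i)+h(\theta,I_i)\ge0$ and that $d^+(\theta)=\lim[M_j]/|M_j|$. Thus
\[
q(\theta)=\lim_jg(M_j)(M_j)/|M_j|^2\le\lim_j\|M_j\|^2/|M_j|^2=0,
\]
and $\theta$ is closed by Lemma \ref{lem:closed}. For $Y\in\cF$ we have $\theta(Y)\le h(\theta,Y)=0$. For $X\in\cT$ we have $g(M_j)(X)\ge-\hom(X,\tau M_j)$, so $\theta(X)\ge0$ by Proposition \ref{prop:estimate}(1).
\end{proof}

\subsubsection{Semistable modules.}\label{sec:semistable}

The same estimates control semibricks, because a direct sum $M$ of $m$ distinct members of a semibrick has $\|M\|=\sqrt m$.

\begin{proposition}\label{prop:semibrick}
A semibrick $\cS$ meets at most $n$ of the families $\bX_\eta$, and almost all members of $\cS$ lie in these families.
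\end{proposition}

\begin{proof}
The band weights whose families meet $\cS$ are pairwise orthogonal, which proves the first claim.

Let $\cS_0\subseteq\cS$ have $m$ elements. Apply Proposition \ref{prop:estimate} to their direct sum. For a fixed module $G$ and a fixed $B'\in\cS\setminus\cS_0$, the subadditivity of $h(-,G)$ gives
\[
\sum_{B\in\cS_0}\bigl(\hom(B,G)-h(g(B),G)\bigr)\le c\sqrt m,\qquad\sum_{B\in\cS_0}\hom(B',\tau B)\le c\sqrt m,
\]
with $c$ independent of $\cS_0$. All terms are non-negative integers. Hence $\hom(B,G)=h(g(B),G)$ and $g(B)(B')=0$ for almost all $B\in\cS$. Let $G$ run through $I_1,\dots,I_n$, and let $B'$ run through a finite subset of $\cS$ whose classes span the same space as those of $\cS$. We find a cofinite subset $\cS'\subseteq\cS$ such that
\[
[B]=d^+(g(B))\quad\text{and}\quad q(g(B))=g(B)(B)=0\qquad\text{for all }B\in\cS'.
\]

The first equation says that the minimal presentation of $B$ has maximal rank. The cokernels of the presentations of maximal rank form an irreducible algebraic family. By semicontinuity, the general cokernel for $g(B)$ is a brick, and the general cokernels for distinct members of $\cS'$ are $\Hom$-orthogonal. By Lemma \ref{lem:closed}(2), exactly one summand $\eta_B$ of $g(B)$ is a band weight, and $[B]=d^+(\eta_B)$. The weights $\eta_B$ are pairwise orthogonal, so they take at most $n$ values. Therefore the members of $\cS'$ have bounded dimension.

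By Theorem \ref{thm:CB}, almost all $B\in\cS'$ satisfy $\tau B\cong B$. For these we have
\[
g(B)(S_i)+h(g(B),I_i)\ge-\hom(S_i,B)+\hom(B,I_i)\ge0.
\]
Lemma \ref{lem:closed}(2) now gives $g(B)=\eta_B$, so $B\in\bX_{\eta_B}$.
\end{proof}

\begin{definition}
For a weight $\theta$, let $\bX(\theta)$ be the set of $\theta$-stable modules that lie in some family $\bX_\eta$. Let $\cE_\theta$ be the extension closure of the other $\theta$-stable modules. Let $\cA_\theta$ be the full subcategory of subquotients, taken in $\cE_\theta$, of finite direct sums of bricks in $\cE_\theta$.
\end{definition}

These depend only on the TF equivalence class of $\theta$.

\begin{proposition}\label{prop:blocks}
Let $\theta$ be a weight.
\begin{enumerate}
\item $\bX(\theta)$ is the union of at most $n$ families $\bX_\eta$, and $\cE_\theta$ has finitely many simple objects.
\item There is a decomposition of categories $\cW_\theta=\cE_\theta\oplus\bigoplus_{N\in\bX(\theta)}\Filt N$. Every brick of $\cW_\theta$ lies in $\cA_\theta$ or in $\bX(\theta)$.
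\item There is a basic finite-dimensional algebra $\Lambda_\theta$, possibly zero, with $\cA_\theta\simeq\md\Lambda_\theta$.
\item The map $\ft\mapsto\bigl((\cT\cap\cA_\theta,\cF\cap\cA_\theta),\,\cF\cap\bX(\theta)\bigr)$ is a bijection from the torsion pairs compatible with $\theta$ to the pairs consisting of a torsion pair in $\cA_\theta$ and a subset of $\bX(\theta)$. It is an order isomorphism when torsion pairs are ordered by their torsion-free classes.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(1)} By Proposition \ref{prop:semibrick}, it suffices to show that if one $N\in\bX_\eta$ is $\theta$-stable, then so is every $N'\in\bX_\eta$. By \eqref{eq:band}, $\eta$ is non-negative on $\cT_\theta$ and vanishes on the $\theta$-stable modules, so it is non-negative on $\oT_\theta$. As $N'$ is $\eta$-stable, none of its non-zero proper submodules lies in $\oT_\theta$. Hence they all lie in $\cF_\theta$. Finally, $\theta(N')=\theta(N)=0$.

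\textbf{(2)} Let $N\in\bX(\theta)$, and let $S\not\cong N$ be $\theta$-stable. Since $\tau N\cong N$, the Auslander--Reiten formulas give $\Ext^1(N,S)=0=\Ext^1(S,N)$. This yields the decomposition. Every non-zero object of $\Filt N$ has $N$ both as a submodule and as a quotient, so $N$ is the only brick in $\Filt N$.

\textbf{(3)} This is Theorem \ref{thm:app}, applied to $\cE_\theta$.

\textbf{(4)} The category $\Filt N$ has only the two trivial torsion pairs. By (2) and Theorem \ref{thm:AP}, it remains to compare torsion pairs in $\cE_\theta$ and in $\cA_\theta$. They restrict from $\cE_\theta$ to $\cA_\theta$, because $\cA_\theta$ is closed under subquotients. A torsion pair in $\cA_\theta$ is the restriction of the one generated by its torsion class, so restriction is surjective. A minimal non-zero torsion subobject of any object is a brick. Hence every torsion class is the extension closure of its bricks, and restriction reflects inclusions.
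\end{proof}

We identify $\md\Lambda_\theta$ with $\cA_\theta\subseteq\md A$. This embedding is full and exact, so $\Lambda_\theta$ is tame by Drozd's theorem \cite{Dr}.

\subsubsection{Simple objects of the heart.}\label{sec:simples}

In the analogy with laminations, the next result says that a closed weight puts no mass on an isolated leaf.

\begin{proposition}\label{prop:simple}
A closed weight $\theta$ compatible with $\ft$ vanishes on every simple object of the heart $\cH$.
\end{proposition}

\begin{proof}
A simple object $X$ lies in $\cT$ or in $\cF[1]$, and by duality we may assume that $X\in\cT$. Suppose that $a=\theta(X)>0$. For $G\in\cH$, let $\mu(G)$ be the largest number of factors isomorphic to $X$ in a finite filtration of $G$. Then $\mu(G)\le\theta(G)/a$, and $\mu$ is additive because $X$ is simple. So $\mu$ is an integral weight with $\mu(X)=1$, and both $\mu$ and $\theta-a\mu$ lie in $\Theta(\ft)$. By \eqref{eq:AI} and \eqref{eq:euler}, every summand of $\mu$ lies in $\Theta(\ft)$. Hence there is an indecomposable weight $\eta\in\Theta(\ft)$ with
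\[
\eta(X)>0\qquad\text{and}\qquad\zeta:=\theta-a\eta\in\Theta(\ft).
\]
Let $f\colon P^1\to P^0$ be a general presentation of $\eta$, and put $N=\Cok f$.

\emph{Suppose that $\eta$ is a band weight.} A non-zero map from a module in $\cT$ to $X$ is an epimorphism in $\cH$, so it is surjective with kernel in $\cT$. In particular $\rad X\in\cF$, and by \eqref{eq:AI} we may assume that $\Hom(N,\rad X)=0$. A map $N\to X$ that factors through a projective module has image in $\rad X$, so it is zero. On the other hand, $\Hom(N,X)\ne0$ by \eqref{eq:band}. The Auslander--Reiten formula now gives $\Ext^1(X,N)\ne0$.

Since $N$ is $\eta$-stable and $\eta(tN)\ge0$, it lies in $\cT$ or in $\cF$. If $N\in\cT$, then the kernel of a non-zero map $N\to X$ lies in $\cT$, and $\eta$ takes the value $-\eta(X)<0$ on it. If $N\in\cF$, then a non-split sequence $0\to N\to E\to X\to0$ gives a monomorphism $X\to N[1]$ in $\cH$ with cokernel $E[1]$. So $E\in\cF$, while $\eta(E)=\eta(X)>0$. Both cases contradict $\eta\in\Theta(\ft)$.

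\emph{Suppose that $\eta$ is rigid.} By \eqref{eq:euler} we have $N\in\cT_\eta\subseteq\cT$ and $\Ker\nu f\in\cF_\eta\subseteq\cF$. If $N=0$, then $\eta=-[P_i]$ and $I_i\in\cF$ for some $i$. Then $h(\theta,I_i)=0$ and $\theta(S_i)=\zeta(S_i)-a<0$, contrary to Lemma \ref{lem:closed}(3). So $N\ne0$ and $\theta(N)\ge a\eta(N)>0$. By \eqref{eq:linear}, the function $d^+$ is linear on $\Theta(\ft)$, so
\[
q(\theta)=a\,\theta(N)+a\,\eta(d^+(\zeta))+q(\zeta),\qquad\eta(d^+(\zeta))=\zeta(t\nu P^0)-\zeta(t\nu P^1).
\]
The map $t\nu P^1\to t\nu P^0$ induced by $\nu f$ has kernel in $\cF$ and cokernel in $\cT$. Hence $\eta(d^+(\zeta))\ge0$. Since $q(\zeta)\ge0$, we obtain $q(\theta)>0$, again contrary to Lemma \ref{lem:closed}(3).
\end{proof}

\subsection{The classification of cosilting modules.}\label{sec:class}

\begin{definition}
A \textbf{cosilting triple} $([\theta],C,\bY)$ consists of a class $[\theta]\in\cL(A)/{\sim}$, an element $C$ of $\cosilt\Lambda_\theta$ and a subset $\bY\subseteq\bX(\theta)$. Its \textbf{torsion pair} is the unique torsion pair $\ft$ compatible with $\theta$ such that $\cF\cap\cA_\theta$ is cogenerated by $C$ in $\md\Lambda_\theta$ and $\cF\cap\bX(\theta)=\bY$. If $\Lambda_\theta=0$, then $\cosilt\Lambda_\theta$ consists of the zero module.
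\end{definition}

This torsion pair exists by Proposition \ref{prop:blocks}(4). The class $\cF\cap\cW_\theta$ is the extension closure of its bricks, each of which lies in $\bY$ or embeds in a power of $C$. So, by Theorem \ref{thm:AP}, $\cF$ is the smallest torsion-free class containing $\cF_\theta$, $C$ and $\bY$.

\subsubsection{Every torsion pair comes from a cosilting triple.}

By \eqref{eq:linear}, both $d^+$ and $d^-$ are linear on $\Theta(\ft)$. Hence $\cL(A)\cap\Theta(\ft)$ is a convex cone.

\begin{proposition}\label{prop:exists}
Let $\ft$ be any torsion pair, and let $\theta$ lie in the relative interior of $\cL(A)\cap\Theta(\ft)$. Then the restriction of $\ft$ to $\md\Lambda_\theta$ is functorially finite.
\end{proposition}

\begin{proof}
Suppose not. Proposition \ref{prop:thin}, applied to the algebra $\Lambda_\theta$, gives modules $M_j\in\cA_\theta$. Their dimensions as $\Lambda_\theta$-modules and as $A$-modules agree up to a bounded factor. So they have property (1) of that proposition as $A$-modules.

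They also have property (2) with respect to $\ft$. Indeed, let $X\in\cT$. Its quotient by the $\cT_\theta$-torsion submodule lies in $\cW_\theta$ and has a largest quotient $X'$ in $\cA_\theta$. Then $X'\in\cT\cap\cA_\theta$, and $\hom(X,M_j)=\hom(X',M_j)$ is bounded. The argument for $Y\in\cF$ is dual.

Corollary \ref{cor:limit} now gives a weight $\theta'\in\cL(A)\cap\Theta(\ft)$. Let $G\in\cA_\theta$ be the injective cogenerator $D\Lambda_\theta$. Then $\hom(M_j,G)$ is the dimension of $M_j$ as a $\Lambda_\theta$-module, so
\[
\theta'(tG)=h(\theta',G)=\lim_j\hom(M_j,G)/|M_j|>0.
\]
On the other hand $\theta(tG)=h(\theta,G)=0$, because $G$ is $\theta$-semistable. Hence $\theta-\varepsilon\theta'$ is negative on $tG$ for every $\varepsilon>0$. But by the choice of $\theta$, this weight lies in $\Theta(\ft)$ for small $\varepsilon$.
\end{proof}

\subsubsection{The torsion pair determines the triple.}

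\begin{proposition}\label{prop:unique}
Let $\ft$ be the torsion pair of a cosilting triple $([\theta],C,\bY)$. Let $\cH$ be its heart, and let $\cH'$ be the heart of its restriction to $\md\Lambda_\theta$.
\begin{enumerate}
\item An object of $\cH$ has finite length if and only if $\theta$ vanishes on it.
\item The simple objects of $\cH$ are the simple objects of $\cH'$, the modules $N\in\bX(\theta)\setminus\bY$, and the objects $N[1]$ with $N\in\bY$.
\item The class $[\theta]$ is determined by $\ft$.
\end{enumerate}
\end{proposition}

\begin{proof}
The embedding $\md\Lambda_\theta\to\md A$ induces an exact functor $\cH'\to\cH$. The class $\cT\cap\cW_\theta$ consists of the modules in $\cT$ on which $\theta$ vanishes, so it is closed under subobjects in $\cH$. Each of its modules is filtered by bricks in $\cT\cap\cW_\theta$, and this is also a filtration in $\cH$. The dual statements hold for $(\cF\cap\cW_\theta)[1]$.

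We show that an object $X$ listed in (2) is simple in $\cH$. By duality we may assume that $X\in\cT$. Every non-zero subobject of $X$ contains a brick $B\in\cT\cap\cW_\theta$. By Proposition \ref{prop:blocks}(2), if $X\in\bX(\theta)$ then $B\cong X$, and the inclusion is invertible. Otherwise $B\in\cA_\theta$, and $B\to X$ is an epimorphism in $\cH'$, hence in $\cH$. So $X$ is simple.

By Theorem \ref{thm:KY}, every object of $\cH'$ has finite length. Every brick of $\cW_\theta$ lies in $\cA_\theta$ or in $\bX(\theta)$. It follows that all objects of $\cT\cap\cW_\theta$ and of $(\cF\cap\cW_\theta)[1]$ are filtered by the objects listed in (2). Hence so is every object of $\cH$ on which $\theta$ vanishes. Conversely, $\theta$ vanishes on every simple object by Proposition \ref{prop:simple}. This proves (1) and (2).

A module $M$ lies in $\cW_\theta$ if and only if $\theta$ vanishes on $tM$ and on $M/tM$. By (1), this condition depends only on $\ft$. Finally, $\cT_\theta$ consists of the modules in $\cT$ with no non-zero map to $\cW_\theta$, and $\cF_\theta$ consists of the modules in $\cF$ with no non-zero map from $\cW_\theta$. This proves (3).
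\end{proof}

\subsubsection{The classification.}

Together with Proposition \ref{prop:blocks}, the following result is the Main Theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a tame algebra. Every torsion pair in $\md A$ is the torsion pair of a unique cosilting triple $([\theta],C,\bY)$. Hence the cosilting triples are in bijection with $\Cosilt A$. The triples with $\theta=0$ correspond to $\cosilt A$.
\end{theorem}

\begin{proof}
Existence is Proposition \ref{prop:exists}. The class $[\theta]$ is unique by Proposition \ref{prop:unique}(3), and then $C$ and $\bY$ are obtained by restriction. By Theorem \ref{thm:KY} and Proposition \ref{prop:unique}(1), the torsion pair is functorially finite if and only if $\theta$ vanishes on the whole heart, that is, $\theta=0$. The theorem quoted at the start of the article translates these statements into statements about cosilting modules.
\end{proof}

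\subsubsection{Consequences.}\label{sec:cons}

Two torsion pairs are \textbf{adjacent} if they are joined by an arrow in the Hasse quiver of the lattice of torsion pairs. This corresponds to irreducible mutation of cosilting modules (\cite{ALS2,AH26}).

\begin{corollary}\label{cor:hasse}
The torsion pairs adjacent to that of $([\theta],C,\bY)$ are obtained by keeping $[\theta]$ fixed and either mutating $C$ in the sense of $\tau$-tilting theory, or adding one element to $\bY$, or removing one element from $\bY$.
\end{corollary}

\begin{proof}
Suppose that $\cT$ covers $\cT'$. Then $\cT'=\{M\in\cT\mid\Hom(M,X)=0\}$ for a module $X\in\cT$ that is simple in $\cH$; see \cite{BCZ} and \cite[Thm.~3.6]{AHL}. By Proposition \ref{prop:unique} we have $X\in\cW_\theta$, so $\cT_\theta\subseteq\cT'$. With the dual argument, this shows that every adjacent torsion pair is compatible with $\theta$. Now use Proposition \ref{prop:blocks}(4), and the fact that the torsion pairs adjacent to a functorially finite one are exactly its mutations \cite[Thm.~3.1]{DIJ}.
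\end{proof}

Next we describe the indecomposable constituents of a cosilting module. We recall the following from \cite{ALS1}; see also \cite[\S\S3--6]{AH26}. Let $\mathcal Y\subseteq\mathrm D(\mathrm{Mod}\,A)$ consist of the complexes with no cohomology in negative degrees and with $H^0\in\varinjlim\cF$. The \textbf{maximal rigid set} $\cN_\ft$ consists of the indecomposable pure-injective complexes $\sigma$ of injective modules in degrees $0$ and $1$ such that $\sigma\in\mathcal Y$ and $\Hom(\mathcal Y,\sigma[1])=0$. The product of the modules $H^0(\sigma)$, for $\sigma\in\cN_\ft$, is the cosilting module of $\ft$. The heart of the t-structure with coaisle $\mathcal Y$ is a locally coherent Grothendieck category whose finitely presented objects form $\cH[-1]$. On this heart, the functors $\Hom(-,\sigma[i])$ vanish for $i\ne0$, and the functors $\Hom(-,\sigma)$ identify $\cN_\ft$ with the set of indecomposable injective objects.

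\begin{corollary}\label{cor:rigid}
The maximal rigid set of $([\theta],C,\bY)$ consists of one element for each simple $\Lambda_\theta$-module, one element for each member of $\bX(\theta)$, and a set $\cZ_\theta$ that depends only on $[\theta]$.
\end{corollary}

\begin{proof}
Simple objects of $\cH[-1]$ remain simple in the Grothendieck heart. By Proposition \ref{prop:unique}(2), their injective envelopes account for the first two kinds of elements. By Proposition \ref{prop:unique}(1), the remaining elements are those $\sigma\in\cN_\ft$ with $\Hom(\cW_\theta,\sigma[i])=0$ for all $i$.

For a pure-injective complex $\sigma$ of injective modules in degrees $0$ and $1$, the conditions defining $\cN_\ft$ amount to $\Hom(\cT,\sigma)=0=\Hom(\cF,\sigma[1])$. Here we use that $\Hom(Y,\sigma[1])=\Hom(H^0(Y),\sigma[1])$ for $Y\in\mathcal Y$, and that a direct limit is a pure quotient of a direct sum. So the remaining elements are characterised by $\Hom(\oT_\theta,\sigma)=0=\Hom(\oF_\theta,\sigma[1])$. This condition involves neither $C$ nor $\bY$.
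\end{proof}

The three kinds of elements generalise the arcs, the Pr\"ufer or adic modules, and the generic module that occur in \cite{BL}. For the set $\cZ_\theta$ when $\theta$ is a band weight, compare \cite[Thm.~9.4]{AH26}.

Recall that $A$ is \textbf{domestic} if there are finitely many $A$-$k[x]$-bimodules $Q$, free of finite rank over $k[x]$, such that almost all indecomposable modules of each dimension have the form $Q/Q(x-\lambda)^m$.

\begin{corollary}\label{cor:domestic}
If $A$ is domestic, then there are finitely many band weights, and $\cL(A)/{\sim}$ is in bijection with the finite collection of sets of pairwise orthogonal band weights.
\end{corollary}

\begin{proof}
A module $Q/Q(x-\lambda)^m$ can be a brick only if $m=1$. So the members of the families $\bX_\eta$ have bounded dimension, and there are finitely many band weights. By Lemma \ref{lem:closed}(3), $\cL(A)$ is the union of the cones spanned by sets of pairwise orthogonal band weights. The relative interior of each such cone is a TF equivalence class by \cite[Thm.~1.3]{AI}.
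\end{proof}

\begin{remark}
A cluster-tilted algebra of type $\tilde A$ has a single band weight $\eta$, given by the closed curve in the annulus. So $\cL(A)$ is a ray and there are two classes, $[0]$ and $[\eta]$. They correspond to the ordinary and to the strictly asymptotic triangulations of \cite{BL}. The set $\bX(\eta)$ consists of the band modules $M(\lambda,1)$ with $\lambda\in k^*$, and possibly of string modules at the mouths of homogeneous tubes.

Irrational weights are needed in general. Over a tubular algebra the band weights are the forms $\langle h,-\rangle$, where $h$ is the dimension vector of a general simple regular module in one of the tubular families. So $\cL(A)$ is a two-dimensional cone. It follows from \cite[\S5.2]{Ri} that $\cW_\theta=0$ on its irrational rays. Each of these rays therefore contributes exactly one torsion pair, which by Corollary \ref{cor:hasse} is adjacent to no other.
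\end{remark}

\begin{remark}\label{rem:wild}
By Theorem \ref{thm:main}, every torsion pair over a non-zero tame algebra has a non-zero compatible weight: either $\theta$, or the length function of the heart. This fails for the Kronecker quiver with three arrows. Take general modules $X_1,Y_1$ of dimension vector $(1,1)$ and $X_2,Y_2$ of dimension vector $(2,3)$. They form a semibrick, so $Y_1$ and $Y_2$ are torsion-free for the torsion pair generated by $X_1\oplus X_2$. A compatible weight vanishes on both dimension vectors and is therefore zero.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Bricks in wide subcategories.}\label{app}

The algebra $A$ is still tame. Let $\cE$ be a wide subcategory of $\md A$ with finitely many simple objects. By Gabriel's description of length categories \cite{Ga}, we may identify $\cE$ with the category of finite-dimensional modules over a quotient $\Lambda$ of the completed path algebra of a finite quiver by a closed ideal. Let $J$ be the radical of $\Lambda$, and let $\fa$ be the intersection of the annihilators of the bricks in $\cE$. The goal of this appendix is the following.

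\begin{theorem}\label{thm:app}
The algebra $\Lambda/\fa$ is finite-dimensional. Its finite-dimensional modules are the subquotients in $\cE$ of finite direct sums of bricks.
\end{theorem}

If $\Lambda$ were known to be finite over its centre, this would be an instance of the central reduction of \cite{EJR}. Instead we assume that $\Lambda/\fa$ is infinite-dimensional, construct a lattice over a power series ring, and use it to produce a non-zero non-invertible endomorphism of a brick.

Finitely generated $\Lambda$-modules, possibly of infinite dimension, carry the $J$-adic topology, in which they are linearly compact. Kernels and images of maps between them are closed. A closed submodule of finite codimension in such a module $L$ contains $J^mL$ for some $m$, and is finitely generated.

\subsection{Construction of a lattice.}

\begin{lemma}\label{lem:growth}
There is a constant $\gamma$ such that $\dim\Lambda/J^m\le\gamma m$ for all $m$.
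\end{lemma}

\begin{proof}
Let $e$ be a primitive idempotent, let $m\ge1$, and put $Q=\Lambda e/J^{m+1}e$. Suppose that a simple module occurs $w$ times in the semisimple module $J^mQ$. Its copies $S\subseteq J^mQ$ are parametrised by $\mathbb P^{w-1}$, and the quotients $Q/S$ form an algebraic family of indecomposable $A$-modules. An isomorphism $Q/S\cong Q/S'$ lifts to an automorphism of $Q$, which acts on $J^mQ$ as a scalar. So $S=S'$, and Lemma \ref{lem:count} gives $w\le2$.
\end{proof}

Put $R=k[[z]]$ and $K=k((z))$. The next lemma is a complete analogue of the theory of prime algebras of linear growth \cite{SW}.

\begin{lemma}\label{lem:lattice}
Suppose that $\Lambda/\fa$ is infinite-dimensional. Then there are a non-zero $\Lambda/\fa$-module $L$ with a commuting action of $R$, and integers $a,b\ge0$, with the following properties.
\begin{enumerate}
\item $L$ is free of finite rank over $R$, is finitely generated over $\Lambda$, and has no non-zero finite-dimensional $\Lambda$-submodule.
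\item $z^aL\subseteq JL$.
\item Every $R$-stable $\Lambda$-submodule of $L$ that is not contained in $zL$ contains $z^bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the closure of the union of a chain of closed left ideals contains $J^m$. Then some member $I$ of the chain satisfies $J^m\subseteq I+J^{m+1}$, and so contains $J^m$. Hence Zorn's lemma applies to closed left ideals, and to closed ideals, of infinite codimension. In particular $\Lambda/\fa$ has an infinite-dimensional quotient $\Gamma$ by a closed ideal such that all non-zero closed ideals of $\Gamma$ have finite codimension.

Call a finitely generated infinite-dimensional $\Gamma$-module \emph{critical} if all its non-zero closed submodules have finite codimension. A critical module is faithful, and its non-zero closed submodules are critical. By Zorn's lemma, $\Gamma$ has a critical quotient module $V$.

We claim that $\Gamma$ has a critical left ideal. Put $U_0=\Gamma$. As long as $U_{r-1}\ne0$, choose $v_r\in V$ with $U_{r-1}v_r\ne0$, and let $U_r$ be the annihilator of $v_r$ in $U_{r-1}$. Each $U_{r-1}v_r$ has finite codimension in $V$. So $\Gamma/U_r$ embeds in $V^r$ with finite codimension, and its image contains $(J^sV)^r$ for some $s$. For $m>s$ it follows that
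\[
\gamma m\ge\dim\Gamma/J^m\Gamma\ge r\dim(J^sV/J^mV)\ge r(m-s).
\]
Thus $r\le\gamma$, and $U_r=0$ for some $r$. Then $U=U_{r-1}$ is isomorphic to a non-zero closed submodule of $V$, which proves the claim.

Since $JU$ is faithful, there is $u\in JU$ with $Uu\ne0$. Right multiplication by $u$ is a non-zero endomorphism $y$ of $U$ with image in $JU$. As $U$ is critical, $y$ is injective with finite-dimensional cokernel. The submodules $y^jU\subseteq J^jU$ therefore define the topology of $U$, and $U$ is free of finite rank over $k[[y]]$.

There is a finite extension of $k((y))$ over which $U$ acquires an absolutely simple submodule $W$ for the action of $\Gamma$. Since $k$ is algebraically closed, this extension has the form $K=k((z))$, with $R$ free of finite rank over $k[[y]]$. Put $L=W\cap(U\otimes_{k[[y]]}R)$. It is a closed $\Gamma$-submodule of a finite direct sum of copies of $U$, so it is filtered by critical modules. This gives (1). The $R$-module $L/JL$ has finite length, which gives (2). By Burnside's theorem, the $R$-span of the image of $\Gamma$ in $\End_R(L)$ contains $z^b\End_R(L)$ for some $b$. This gives (3).
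\end{proof}

\subsection{Lifting and extending maps.}

We keep the module $L$ and write $L_j=L/z^jL\in\cE$ and $L_K=L\otimes_RK$. Up to a fixed power of $z$, the module $L$ behaves like a projective object and $L_K/L$ like an injective one.

\begin{lemma}\label{lem:lift}
There is an integer $c\ge0$ with the following properties, for all objects $M'\subseteq M$ of $\cE$.
\begin{enumerate}
\item For every $\Lambda$-linear map $\alpha\colon L\to M/M'$, the map $\alpha z^c$ lifts to $M$.
\item For every $\Lambda$-linear map $\beta\colon M'\to L_K/L$, the map $z^c\beta$ extends to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the $L_j$ as $A$-modules and put $\bL=\varprojlim L_j$. This is a module over $A_R=A\otimes_kR$. It is free of finite rank over $R$, and $\bL/z^j\bL=L_j$. Subscripts will denote extension of scalars. For $M\in\cE$ there are natural isomorphisms
\begin{align*}
\Hom_{A_R}(M_R,\bL)&\cong\varprojlim\Hom(M,L_j)\cong\Hom_\Lambda(M,L),\\
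\Hom_{A_R}(\bL,M\otimes_kK/R)&\cong\varinjlim\Hom(L_j,M)\cong\Hom_\Lambda(L,M).
\end{align*}
By Lemma \ref{lem:lattice}(1), the first space is zero and the second is finite-dimensional. The second contains $\Hom_{A_R}(\bL,M_R)\otimes_RK/R$. Therefore
\begin{equation}\label{eq:orth}
\Hom_{A_K}(M_K,\bL_K)=0=\Hom_{A_K}(\bL_K,M_K)\qquad\text{for all }M\in\cE.
\end{equation}

Let $\overline K$ be an algebraic closure of $K$. We claim that $\tau\bL_{\overline K}\cong\bL_{\overline K}$. For a given dimension, Theorem \ref{thm:CB} says that every indecomposable module is $\tau$-invariant or is isomorphic to a member of a fixed finite list. This is a first-order statement with parameters in $k$, so it remains true over $\overline K$ with the same list. Hence it suffices to show that $\bL_{\overline K}$ has no direct summand $N_{\overline K}$ with $N$ an indecomposable $A$-module. If it had one, then, since $\End(N)$ is local and $\Hom$ commutes with extension of scalars, there would be maps $N_R\to\bL\to N_R$ whose composite is invertible over $K$. After composing with a multiple of the inverse, we may assume that the composite is $z^s$. Reducing modulo $z^j$ shows that $N^{j-s}$ is a direct summand of $L_j$ for all $j>s$. But $L_j$ has at most $\dim L/JL$ indecomposable summands. This proves the claim, and \eqref{eq:orth} gives
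\begin{equation}\label{eq:tauorth}
\Hom_{A_K}(M_K,\tau\bL_K)=0=\Hom_{A_K}(\tau^{-1}\bL_K,M_K)\qquad\text{for all }M\in\cE.
\end{equation}

Choose a surjection $P^0_R\to\bL$ with kernel $\Omega$, and a map $P^1_R\to\Omega$ that becomes a projective cover over $K$. Here $P^0$ and $P^1$ are projective $A$-modules. The cokernel of the second map is killed by some $z^c$. Let $f\colon P^1_R\to P^0_R$ be the composite. Then $f_K$ is the direct sum of a minimal presentation of $\bL_K$ and an isomorphism. By \eqref{eq:tauorth}, $\Hom(f,M'_K)$ is surjective, and hence so is its quotient $\Hom(f,M'\otimes K/R)$. So every map $\Omega\to M'\otimes K/R$ extends to $P^0_R$ after multiplication by $z^c$. In other words, $z^c$ kills $\Ext^1_{A_R}(\bL,M'\otimes K/R)$. This proves (1).

For (2), note that $\Hom_\Lambda(M,L_K/L)\cong\varinjlim\Hom(DL_j,DM)$, and that $DL_j$ is the reduction modulo $z^j$ of the right $A_R$-module $\Hom_R(\bL,R)$. By the second half of \eqref{eq:tauorth}, the preceding paragraph applies to this module. Enlarging $c$ gives (2).
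\end{proof}

\subsection{Proof of Theorem \ref{thm:app}.}

The annihilator of a finite-dimensional $\Lambda/\fa$-module is an open ideal containing $\fa$. By linear compactness it contains the intersection $I$ of the annihilators of finitely many bricks. Since $\Lambda/I$ embeds in a finite direct sum of bricks, the second statement of the theorem follows.

Suppose that $\Lambda/\fa$ is infinite-dimensional, and take $L,a,b,c$ as in Lemmas \ref{lem:lattice} and \ref{lem:lift}. Put $i=a+b+1$, let $\ell$ be the length of the $\Lambda$-module $L_i$, and choose $j$ such that $m:=j-2c-1$ is at least $\max(i,a\ell)$. There are a finite direct sum $M$ of bricks, a subobject $M'\subseteq M$ and an epimorphism $\pi\colon M'\to L_j$. Identify $L_j$ with $z^{-j}L/L\subseteq L_K/L$. Apply Lemma \ref{lem:lift} to lift $z^c$ times the projection $L\to L_j$ to $M'$, and to extend $z^c\pi$ to $M$. We obtain maps $L\to M\to L_K/L$ whose composite is multiplication by $z^{2c-j}$. This composite does not vanish on $z^mL$. Hence there are a brick $B$ and maps
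\[
\varphi\colon L\to B,\qquad\psi\colon B\to L_K/L\qquad\text{with}\qquad\psi\varphi(z^mL)\ne0.
\]
In particular $\varphi z^i\ne0$. Also $z^i\psi\ne0$, since otherwise $\psi\varphi$ would have image in $z^{-i}L/L$ and would vanish on $J^\ell L\supseteq z^{a\ell}L$.

Both maps are killed by a power of $z$. After multiplying them by suitable powers of $z$, we may assume that each is killed by $z^i$ but not by $z^{i-1}$. We can then regard them as maps
\[
\varphi\colon L_i\to B,\qquad\psi\colon B\to L_i\qquad\text{with}\qquad\varphi(z^{i-1}L_i)\ne0,\quad\psi(B)\not\subseteq zL_i.
\]
By Lemma \ref{lem:lattice}(3), $\sum_{s\ge a}z^s\psi(B)$ contains $z^{a+b}L_i=z^{i-1}L_i$. So $\varphi z^s\psi\ne0$ for some $s\ge a$. By Lemma \ref{lem:lattice}(2), this endomorphism of $B$ has image in $JB$, so it is not invertible. This contradicts the fact that $B$ is a brick. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
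\end{document}
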